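\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\one{{\mathbf 1}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\E{{\sf E}}
\def\T{^{\sf T}}
\def\mb{\overline{m}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
{\Large\bf Determining the Surface of a Map\\[6pt]
by Local Observation\\[6pt] at Every Excitation Rate}\\[8mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Benjamini and Lov\'asz recovered the genus of an orientable map by
watching a random process, the noisy circulator, on a part of the map
that grows with the genus, provided that the excitation probability $p$
is very small. We show that every $p\in(0,1]$ will do, on every closed
surface, with no a priori bounds. For a map with $m$ edges, watching the
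$D$ edges around one nondegenerate edge gives the Euler characteristic in
$D^{O(1)}m^3/p$ steps, and the order $m^3/p$ is best possible.
Orientability is found in polynomial time. At a polynomial cost one can
watch even less: the three edges of one triangle of a simplicial
triangulation determine the surface.

These results use the fact that the process runs in discrete steps. When
it is driven by independent Poisson clocks, we show that the edges at one
node still determine the genus at every excitation rate, although our
time bound is then not polynomial.
\end{abstract}

\section{Introduction}

How much can be learned about a graph by an observer who sees a random
process on a small part of it? Benjamini and Lov\'asz \cite{BL} raised
this question, and showed that even the genus of an embedded graph can be
learned in this way. Their process, the {\it noisy circulator}, carries a
flow on the edges. It balances the flow at random nodes and around random
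faces, and with probability $p$ per step it adds one unit to a random
edge.

The theorem of \cite{BL} concerns orientable surfaces and assumes bounds
$\overline g$ on the genus and $\overline n$ on the size. The observer
watches the edges incident with a connected set of nodes that cannot be
cut off by fewer than $16\overline g$ nodes, for a time polynomial in
$\overline n^{\overline g}$. The probability $p$ has to be so small that
the flow usually comes almost to rest between two excitations. The later
accounts \cite{BL2,BL3,Lo} give polynomial time, but they too need rare
excitations and a window that depends on the genus (its size is
essentially $O(g^2)$ in \cite{BL2}). It is asked in \cite{BL} whether the
excitation rate can be made independent of the size of the map, and
whether non-orientable surfaces can be treated. Subsequent work on local
observation has dealt with other processes: returns of a random walk
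\cite{BKLRT}, the noisy voter model \cite{BHZ}, and colours seen along a
walk \cite{Ng}.

We answer both questions affirmatively, remove the connectivity
hypothesis and the a priori bounds, and find the optimal observation time
for a window of bounded size. We only assume that the map is not
degenerate at the place where it is watched.

The method of \cite{BL} is to measure the dimension of the space of flows
that balancing leaves fixed. We look at the part of the flow that moves.
We count nodes, faces and edges by finding the rates at which particular
ones act, and apply Euler's formula. The difficulty is that different
operations can have the same visible effect, and that most of the state
is hidden. So we have to find moments at which the cause of a change is
certain, and prove that there are many of them.

With Poisson clocks the rates say nothing about the size of the map, and
we use two other tools. The first is a form of Kac's formula for the mean
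return time of a random walk, which is used in \cite{BKLRT} to count
edges. Applied to faces, it detects orientability (see \cite{PR} for
related connections between walks on cells and homology). The second is a
rank computation. Ranks of observed sequences have been used to count the
nodes of a network running a fixed linear iteration \cite{GY}; in our
case the linear maps are random and are not seen.

We fix notation in the next subsection and state the results in
Subsection~\ref{MAIN}. Section~\ref{BALANCE} contains the linear algebra.
The three theorems are proved in Sections~\ref{PROOF1}--\ref{PROOF3}, and
the last section lists what remains open.

\subsection{Cells and homology}

Let $G$ be a {\it map} on a closed connected surface $S$, orientable or
not: a graph embedded so that all faces are discs. Loops and multiple
edges are allowed. Let $G$ have $n\ge3$ nodes, $f\ge3$ faces and an edge
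set $E$ of size $m$. Note that $n,f\le m+1\le 2m$. Every edge has a
reference orientation, two {\it ends}, and two {\it shores} (the faces on
its sides). We write $\chi_e\in\R^E$ for the unit vector of the edge $e$.

Nodes and faces are the two {\it kinds} of {\it cells}. For a node $v$,
let $b_v\in\Z^E$ be its coboundary: $1$ on edges entering $v$, $-1$ on
edges leaving $v$, and $0$ on loops and all other edges. For a face $F$,
let $b_F\in\Z^E$ count with signs how often a walk around $F$ uses each
edge. All these vectors are nonzero, and their overall signs will not
matter. Put $d_K=|b_K|^2\le4m$. To {\it balance} the cell $K$ is to
replace $x\in\R^E$ by
\[
x+\alpha_Kb_K,\qquad\text{where}\quad \alpha_K=-\frac{b_K\cdot x}{d_K}.
\]
We call $\alpha_K$ the {\it amount} of $K$. Since $b_v\cdot b_F=0$,
balancing a cell does not change the amounts of cells of the other kind.

Let $\cA$ and $\cB$ be the spans of the $b_v$ and of the $b_F$, and let
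$\cC$ be the orthogonal complement of $\cA\oplus\cB$. This is the space
of {\it smooth circulations} of \cite{BL}, and it is isomorphic to
$H_1(S;\R)$. Its dimension is $2g$ if $S$ is orientable of genus $g$, and
$k-1$ if $S$ is a sphere with $k\ge1$ crosscaps. So once we know whether
$S$ is orientable, either of the numbers $n-m+f$ and $\dim\cC$ determines
$S$. We denote by $x''$ the projection of $x$ onto $\cA\oplus\cB$.

\subsection{Main results}\label{MAIN}

\subsubsection{The noisy circulator}

Fix $0<p\le1$ and put $q=p/m$. The process of \cite{BL} starts at
$x(0)=0$. Each step consists of three operations, with independent
choices:
\begin{itemize}
\item a uniformly random node is balanced;
\item a uniformly random face is balanced;
\item with probability $p$, a uniformly random edge $e$ is {\it excited},
that is, $\chi_e$ is added.
\end{itemize}
Let $x(t)$ be the vector after $t$ steps. As in \cite{BL}, the observer
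knows $p$ and sees the restrictions of $x(0),x(1),\dots$ to a set $W$ of
edges, the {\it window}. The observer also knows how the edges of $W$ are
arranged around the cells being watched, but is not told which operations
took place.

\subsubsection{Observing the process}

Let $e$ be an edge with ends $u,v$ and shores $F,F'$. Let $W$ be the union
of the supports of $b_u,b_v,b_F,b_{F'}$, and put $D=|W|$. Call $e$ {\it
proper} if
\[
u\ne v,\qquad F\ne F',\qquad b_F\cdot b_{F'}\ne0,\qquad W\ne E.
\]
The third condition follows from the second if $S$ is orientable, or if
$e$ is the only common edge of $F$ and $F'$.

Let $e$ be proper, and choose signs so that the four vectors have entry
$1$ on $e$. Since $n,f\ge3$, the vectors $b_u,b_v$ are linearly
independent, and so are $b_F,b_{F'}$ (see Subsection~\ref{LAPL}). Thus
$(b_u\cdot b_v)^2<d_ud_v$, and we can name the ends so that $b_u\cdot
b_v\ne d_v$. Similarly we name the shores so that $b_F\cdot b_{F'}\ne
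d_{F'}$.

\medskip\noindent{\bf Counting procedure.} Before each step, compute the
sets
\[
X=\{0,\alpha_u,\alpha_v\},\qquad Y=\{0,\alpha_F,\alpha_{F'}\}.
\]
Let $J$ be the change of $x_e$ in the step, so that $J\in X+Y+\{0,1\}$.
\begin{itemize}
\item The step is a {\it node trial} if
$\alpha_u\notin\{0,\alpha_v\}+(Y-Y)+\{-1,0,1\}$. It succeeds if
$J\in\alpha_u+Y+\{0,1\}$.
\item {\it Face trials} are defined in the same way, with $F,F',X$ in
place of $u,v,Y$.
\item The step is an {\it edge trial} if $1\notin X+Y$. Let $\pi$ be the
probability that its two balancing operations together leave $x_e$
unchanged. Then $\pi\ge(1-2/n)(1-2/f)\ge1/9$, and $\pi$ can be computed
from $n$, $f$ and the four amounts. If $J=1$, declare success with
probability $1/(9\pi)$; otherwise the trial fails.
\end{itemize}
The success probabilities will turn out to be $1/n$, $1/f$ and $p/(9m)$.
Using the stopping rule of Lemma~\ref{COIN}, find $n$, then $f$, and then
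$m$.

\begin{theorem}\label{EDGE}
There are absolute constants $C,c>0$ with the following properties.

{\rm(a)} Let $G$ be a map on any closed surface, let $e$ be a proper edge,
and let $0<p\le1$. With probability at least $0.9$, the counting procedure
returns $n$, $m$ and $f$ within $D^Cm^3/p$ steps. In particular, it
returns the genus if $S$ is known to be orientable.

{\rm(b)} By watching the same window for a number of steps polynomial in
$m/p$, one can determine $S$ up to homeomorphism with probability at least
$2/3$.

{\rm(c)} For every $p$ and every even $m\ge6$ there are two orientable maps
of different genus, with $m$ and $m+2$ edges and a proper edge with $D=5$,
such that no procedure watching the window for $cm^3/p$ steps finds the
genus of each with probability at least $2/3$.
\end{theorem}

A single cell is already enough. Let $e_1,\dots,e_d$ be the edges around a
cell $K$, in cyclic order. Let $K_i$ be the second cell of the same kind at
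$e_i$, and let $L_i$ be the cell of the other kind at the corner between
$e_i$ and $e_{i+1}$. Call $K$ {\it regular} if $d\ge3$, the cells
$K,K_1,\dots,K_d,L_1,\dots,L_d$ are distinct, and $e_2$ is the only common
edge of $L_1$ and $L_2$. In a polyhedral map, for example a simplicial
triangulation, every edge is proper and every cell is regular.

\begin{theorem}\label{CELL}
Let $K$ be a regular node or face of a map on any closed surface, and let
$0<p\le1$. By watching only the edges of $K$, one can find $n$, $m$ and $f$
within $O(m^{15}/p^3)$ steps with probability at least $0.9$. If $K$ is a
face, one can determine $S$ up to homeomorphism, with probability at least
$2/3$, in a number of steps polynomial in $m/p$.
\end{theorem}

Neither theorem needs an a priori bound. The entries of $x(t)$ are
rationals with $O(t\log m)$ digits, and the computation time is polynomial
as well.

In the {\it Poisson version} of the process, also proposed in \cite{BL},
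every cell is balanced at the rings of its own Poisson clock of rate $1$,
and every edge is excited at the rings of its own clock of rate $p>0$. The
window is watched continuously. (Between excitations, the numbers
$b_v\cdot x$ then form a signed version of the meteor process
\cite{BBPS}.)

\begin{theorem}\label{POISSON}
Consider the Poisson version with any $p>0$, and let a bound $\mb\ge m$ be
given. Each of the following can be done with probability at least $0.9$.

{\rm(a)} In time polynomial in $\mb$, $p$ and $1/p$, the edges of a regular
face tell whether $S$ is orientable, and, if $G$ has no loops, the edges at
a regular node give $m$.

{\rm(b)} Suppose that $G$ has no loops, and that either $S$ is orientable
or no two faces have more than one common edge. Then the edges at a regular
node give $\dim\cC$, in a time depending only on $\mb$ and $p$.
\end{theorem}

\section{Properties of balancing}\label{BALANCE}

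\subsection{The two Laplacians}\label{LAPL}

Fix one kind of cell, let $N$ be the number of cells of this kind, and put
\[
\Lambda=\sum_K\frac{b_Kb_K\T}{d_K},
\]
summed over these cells. The entry of $y=\sum\phi_Kb_K$ on an edge has the
form $\pm\phi_K\pm\phi_{K'}$, where $K,K'$ are its two ends or its two
shores. These pairs form a connected graph on the cells. Choose the signs
of the $b_K$ so that the entries on a spanning tree are differences.

For nodes, and for faces of an orientable surface, all entries are then
differences. So $\sum b_K=0$, and this is the only linear relation. We call
this the {\it coherent} case. For faces of a non-orientable surface some
entry is $\pm(\phi_K+\phi_{K'})$, and there is no relation. Define
\[
\omega_K=\begin{cases}d_K/\sum_{K'}d_{K'}&\text{in the coherent case,}\\
0&\text{otherwise.}\end{cases}
\]
In the coherent case $\omega_K\ge d_K/(2m)$, with equality for the nodes of
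a map without loops.

\begin{lemma}\label{KAC}
The positive eigenvalues of $\Lambda$ are at least $1/(64m^3)$. If $h$ is
the solution of $\Lambda h=b_K$ in the range of $\Lambda$, then
\[
h\cdot b_K=d_K(1-\omega_K).
\]
\end{lemma}

\begin{proof}
Let $y=\sum\phi_Kb_K$. Summing along the tree shows that any two of the
$\phi_K$ differ by at most $\sqrt N|y|$. In the coherent case we may assume
that one of them is $0$. In the other case $|\phi_K+\phi_{K'}|\le|y|$ for
some $K,K'$. Either way $\max|\phi_K|\le2\sqrt N|y|$, so $|\phi|\le2N|y|$.
From $|y|^2=\sum\phi_K(b_K\cdot y)$ and Cauchy--Schwarz we get
$\sum(b_K\cdot y)^2\ge|y|^2/(4N^2)$. As $d_K\le4m$ and $N\le2m$, the first
assertion follows.

The equation $\Lambda h=b_K$ says that the numbers $h\cdot
b_{K'}/d_{K'}-1_{K'=K}$ are the coefficients of a linear relation. So they
have a common value $-\omega$, which is $0$ in the non-coherent case. In
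the coherent case, multiplying by $d_{K'}$ and summing gives
$d_K=\omega\sum d_{K'}$.
\end{proof}

\subsection{Nondegeneracy properties}

\begin{lemma}\label{ALT}
Let $e$ be a proper edge and put $\rho=(b_u\cdot b_v)^2/(d_ud_v)$. Then
$1/(d_ud_v)\le\rho<1$. If we start from $x$ and balance the nodes of the
word $v(uv)^j$ in turn, we end with $\alpha_v=0$ and
$\alpha_u=\rho^ja(x)$, where $a$ is a linear function of $b_u\cdot x$ and
$b_v\cdot x$ with $|a(\chi_e)|\ge1/(d_ud_v)$. The same holds for $F,F'$ in
place of $u,v$.
\end{lemma}

\begin{proof}
The integer $k=b_u\cdot b_v$ satisfies $0<k^2<d_ud_v$ and $k\ne d_v$.
Balancing $v$ makes $\alpha_u$ equal to $a(x)=-(b_u\cdot x-k\,b_v\cdot
x/d_v)/d_u$, and $a(\chi_e)=(k-d_v)/(d_ud_v)$. When $\alpha_v=0$, balancing
$u$ and then $v$ multiplies $\alpha_u$ by $\rho$.
\end{proof}

The next lemma shows that all of $\cA\oplus\cB$ can be seen on one edge.

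\begin{lemma}\label{READ}
Suppose that $S$ is orientable or that no two faces have more than one
common edge. Let $e$ have distinct ends and distinct shores. Then there is
a sequence of at most $n^2+f^2$ balancing operations such that the linear
map taking the initial vector to the list of successive changes of $x_e$
has kernel $\cC$.
\end{lemma}

\begin{proof}
By the hypothesis, two distinct cells of the same kind have non-orthogonal
vectors exactly when they have a common edge. Let $u$ be an end of $e$, and
list the nodes in order of distance from $u$. For each node $w$ in this
order, perform a round in which the nodes of a shortest path from $w$ to
$u$ are balanced in turn. Then do the same with faces, using the dual graph
and a shore of $e$.

Vectors in $\cC$ are never changed. Suppose that $x\notin\cA^\perp$, and
let $w$ be the first node of the list with $b_w\cdot x\ne0$. The rounds
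before that of $w$ do nothing. In the round of $w$, all other nodes of the
path start with amount $0$. The path has no chords, so each of them
receives a nonzero amount from its predecessor and nothing from the earlier
nodes. Hence balancing $u$ changes $x_e$. If
$x\in\cA^\perp\setminus\cB^\perp$, the node rounds do nothing and the same
argument applies to faces.
\end{proof}

\section{Proof of Theorem \ref{EDGE}}\label{PROOF1}

\subsection{Lemmas about convergence}

The first lemma rests on the contraction estimate for random projections
used in \cite{BL}. Put $\mu=1/(128m^4)$.

\begin{lemma}\label{MOMENT}
In either version of the process, started from any vector,
\[
\bigl(\E|x''(t)|^2\bigr)^{1/2}\le|x''(0)|+256(1+p)m^4 .
\]
\end{lemma}

\begin{proof}
Call the left side $r(t)$. Balancing $K$ decreases $|x''|^2$ by $(b_K\cdot
x)^2/d_K$, and an excitation increases $|x''|$ by at most $1$. In discrete
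time, Lemma~\ref{KAC} gives $r(t+1)\le\sqrt{1-\mu}\,r(t)+1$, whence
$r(t)\le\max(r(0),2/\mu)$. In the Poisson version it gives
$(r^2)'\le-r^2/(64m^3)+pm(2r+1)$, which is negative when
$r>\max(1,192pm^4)$.
\end{proof}

\begin{lemma}\label{COIN}
Suppose that independent trials succeed with probability $\theta=\gamma/M$,
where $\gamma$ is known and $M$ is an unknown positive integer. Then $M$
can be found with probability at least $0.98$, using an expected number
$O(M^2/\theta)$ of trials.
\end{lemma}

\begin{proof}
Let the first success come at trial $\tau$, and put
$k=\lceil4\cdot10^6(\gamma\tau)^2\rceil$. If it takes $\tau'$ further
trials to get $k$ further successes, return the integer nearest to
$\gamma\tau'/k$. With probability at least $0.99$ we have
$\tau\ge1/(100\theta)$, and then $k\ge400M^2$. Given $k$, the variable
$\gamma\tau'/k$ has mean $M$ and variance at most $M^2/k$, so Chebyshev's
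inequality bounds the remaining error probability by $0.01$. The expected
number of trials is $(1+\E k)/\theta$, and $\E\tau^2\le2/\theta^2$.
\end{proof}

\begin{lemma}\label{RATIO}
Let $U_j,w_j$ $(1\le j\le k)$ be adapted to a filtration $(\cG_j)$. Let
$R\ge1$ and $|\Theta|\le R$, and suppose that
\[
\E U_j^2,\ \E w_j^2\le R^2,\qquad \E(w_j\mid\cG_{j-1})\ge\frac1R,\qquad
\E\bigl|\E(U_j-\Theta w_j\mid\cG_{j-1})\bigr|\le\eta .
\]
If $k/R^4$ exceeds an absolute constant, then with probability at least
$0.99$,
\[
\frac{\sum U_j}{\sum w_j}=\Theta+O\Bigl(R\eta+\frac{R^3}{\sqrt k}\Bigr).
\]
\end{lemma}

\begin{proof}
Subtract the conditional expectations from $w_j$ and from $U_j-\Theta w_j$.
The resulting martingales have $L^2$ norms at most $R\sqrt k$ and
$2R^2\sqrt k$. By Markov's inequality, with probability at least $0.99$ we
have $\sum w_j\ge k/(2R)$ and $\sum(U_j-\Theta w_j)=O(k\eta+R^2\sqrt k)$.
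\end{proof}

\subsection{Setup for the proof}

Let $\cH_t$ be the history of the whole process up to time $t$. It
determines whether step $t+1$ is a trial of a given type.

If $u$ is chosen in a step, then $J\in\alpha_u+Y+\{0,1\}$, and otherwise
$J\in\{0,\alpha_v\}+Y+\{0,1\}$. In a node trial these two sets are
disjoint. So a node trial succeeds exactly when $u$ is chosen, and likewise
a face trial succeeds exactly when $F$ is chosen. In an edge trial, $J=1$
holds exactly when $e$ is excited and the two balancing operations together
leave $x_e$ unchanged; this has probability $q\pi$.

Thus, whatever the history, the success probabilities are $1/n$, $1/f$ and
$q/9$. The outcomes of successive trials of one type are therefore
independent, and Lemma~\ref{COIN} applies to them. We have to show that
trials are frequent.

\subsection{Bounding the frequency of trials}

\begin{lemma}\label{FREQ}
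There is an absolute constant $C_1$ such that for every $t$, conditionally
on $\cH_t$, step $t+44m+1$ is
\begin{itemize}
\item a node trial with $|\alpha_u|\ge D^{-C_1}$, with probability at least
$D^{-C_1}nq$;
\item a face trial with $|\alpha_F|\ge D^{-C_1}$, with probability at least
$D^{-C_1}fq$;
\item an edge trial, with probability at least $D^{-C_1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $2\le D<m$, and $d_K\le4D$ for the four cells at $e$. Call a node
$w$ {\it near} if $b_w$ does not vanish on $W$. There are at most $2D$ near
nodes. Balancing another node, or exciting an edge outside $W$, changes
nothing on $W$. Recall also that the amounts of nodes depend only on the
node choices and the excitations, and similarly for faces.

Put $s=\max(1,\lfloor n/(2D)\rfloor)$, so that $n/(4D)\le s\le m$. In an
interval of $s$ steps, the following events have at least the stated
probabilities.
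\begin{enumerate}
\item[(i)] No near node is chosen after the first step: $1/3$.
\item[(ii)] There is exactly one choice of a near node, and it is a
prescribed one: $1/(12D)$.
\item[(iii)] No edge of $W$ is excited: $1/(4D)$.
\item[(iv)] There is exactly one excitation in $W$, and it is at $e$:
$nq/(16D)$.
\end{enumerate}
For $s=1$ this is immediate, using $1-Dq\ge1/(D+1)$. For $s\ge2$, both
$2D/n$ and $Dq$ are at most $1/s$, and we use $(1-1/s)^{s-1}\ge1/3$ and
$(1-1/s)^s\ge1/4$.

Divide the $44s$ steps ending at time $t+44m$ into intervals
$I_0,\dots,I_{43}$ of length $s$. Condition on everything up to and
including the two balancing operations in the first step of $I_0$, and let
$z$ be the vector at that moment. By Lemma~\ref{ALT}, one of $a(z)$ and
$a(z+\chi_e)$ has absolute value at least $1/(2d_ud_v)$; call it $a$. In
$I_0$ require (i), together with (iii) in the first case and (iv) in the
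second. In $I_1,\dots,I_{43}$ require (iii). Since $nq\le2$, all this has
probability at least $D^{-O(1)}nq$.

Now condition also on all excitations and face choices up to time $t+44m$.
They determine the set $Y$ at that time. The set $(Y-Y)+\{-1,0,1\}$ has at
most $21$ elements, so it misses $\rho^ja$ for some $0\le j\le21$. By (ii)
and independence, with probability at least $(12D)^{-43}$ the near nodes
chosen in $I_1,\dots,I_{43}$ spell the word
\begin{equation}\label{WORD}
v\,(uv)^j\,v^{42-2j}.
\end{equation}
We then end with $\alpha_v=0$ and $\alpha_u=\rho^ja$. The next step is a
node trial, and $|\alpha_u|\ge D^{-O(1)}$. Face trials are treated in the
same way, with $s'=\max(1,\lfloor f/(2D)\rfloor)$ in place of $s$.

For an edge trial, require that no edge of $W$ be excited in the last
$43\max(s,s')$ steps. This has probability at least $(4D)^{-43}$. Condition
on all excitations, on the node choices before the last $43s$ steps, and on
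the face choices before the last $43s'$ steps. If the remaining near nodes
spell (\ref{WORD}), and the remaining near faces spell the analogous word
with exponent $j'$, we end with
\[
X=\{0,\rho^ja\},\qquad Y=\{0,(\rho')^{j'}a'\},
\]
where $a,a'$ do not depend on $j,j'$, and $0<\rho,\rho'<1$. Choose $j\le1$
with $\rho^ja\ne1$, and then $j'\le2$ with
$(\rho')^{j'}a'\notin\{1,1-\rho^ja\}$. Then $1\notin X+Y$, and the two
words occur with probability at least $(12D)^{-86}$.
\end{proof}

We can now prove part (a). Fix a type of trial, and let $\kappa$ be its
probability bound in Lemma~\ref{FREQ}. Given the past, a block of $88m$
steps contains on average at least $44m\kappa$ trials of this type, and it
never contains more than $88m$. By optional stopping, a rule that uses an
expected number $Q$ of trials takes an expected number $O((Q+m)/\kappa)$ of
steps. For the three stages, the last being run with the correct $n$ and
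$f$, Lemma~\ref{COIN} therefore gives an expected total of
\[
D^{O(1)}\Bigl(\frac{n^3+m}{nq}+\frac{f^3+m}{fq}+\frac{m^3}p\Bigr)
= D^{O(1)}\,\frac{m^3}{p}
\]
steps. The probability of exceeding $25$ times this bound is at most
$0.04$, and the probability of a wrong answer is at most $0.06$.

\subsection{Detecting orientability}\label{ORIENT}

Condition on a history in which $n,m,f$ have been found within the time
just stated. Put $\sigma(t)=b_F\cdot x(t)$. For later use, we list the only
properties of face trials that we need.

\begin{quote}
$(*)$ The observer sees $\sigma(t)$, and knows at time $t$ whether step
$t+1$ is a trial. A trial succeeds exactly when $F$ is chosen, or (in a
second variant) exactly when $F$ and one specified node are chosen. Given
$\cH_t$, step $t+44m+1$ is a trial with $|\sigma(t+44m)|\ge(p/m)^{O(1)}$
with probability at least $(p/m)^{O(1)}$.
\end{quote}

Suppose that step $t+1$ is a trial. Let $I$ be the indicator of its
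success, and let $\theta\in\{1/f,1/(nf)\}$ be the success probability. Let
$\Lambda$ be the Laplacian of the faces, let $h$ be as in Lemma~\ref{KAC}
with $K=F$, and put
\[
Z=\sum_{i=1}^T\sigma(t+i),\qquad
H_T=\sum_{i=0}^{T-1}(1-\Lambda/f)^ib_F\in\cB .
\]
The eigenvalues of $\Lambda/f$ on $\cB$ lie in $[\mu,1]$, so
$|H_T-fh|\le(1-\mu)^T|b_F|/\mu$. By linearity, $\E(Z\mid\cH_{t+1})$ equals
$H_T\cdot x(t+1)$ plus a constant.

Node balancing does not affect $H_T\cdot x$, and the excitation is
independent of $I$. Face balancing adds $-\sigma(t)b_F/d_F$ if $I=1$, and
it adds $-\Lambda x(t)/f$ on average. Hence
\[
\E\bigl((I/\theta-1)Z\mid\cH_t\bigr)
=H_T\cdot\Bigl(\frac{\Lambda x(t)}f-\frac{\sigma(t)b_F}{d_F}\Bigr).
\]
Since $|x(t)|\le t$, replacing $H_T$ by $fh$ changes the right side by at
most $2t|H_T-fh|$. By Lemma~\ref{KAC} it turns it into
\[
\sigma(t)\,\Theta,\qquad\text{where}\quad\Theta=1-f+f\omega_F .
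\]

Observe $k$ consecutive blocks of $44m+T$ steps. In the $j$-th block, let
$t$ be the time after its first $44m$ steps. If step $t+1$ is a trial, put
\[
w_j=|\sigma(t)|,\qquad U_j=\sgn\sigma(t)\,(I/\theta-1)Z,
\]
and otherwise put $w_j=U_j=0$. By $(*)$ and Lemma~\ref{MOMENT}, the
hypotheses of Lemma~\ref{RATIO} hold with
\[
R=T(m/p)^{O(1)},\qquad \eta=kT(m/p)^{O(1)}(1-\mu)^T .
\]
Take $k$ to be a large constant times $m^2R^6$, and $T$ a large constant
times $\mu^{-1}\log(m/p)$. With probability at least $0.99$ we obtain
$\Theta$ with an error less than $1/(4m)$. Now $\omega_F\ge1/(2m)$ if $S$
is orientable and $\omega_F=0$ if it is not. This proves part (b).

\subsection{Completing the proof}\label{LOWER}

For part (c), let $e$ be an edge of the tetrahedron. Choose a node that is
not an end of $e$, and a face at this node that is not a shore of $e$. In
this corner insert $g$ pairs of interlaced loops. We get an orientable map
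of genus $g$ with $n=f=4$ and $m=6+2g$, in which $e$ is proper and $D=5$.

All vectors $b_K$ vanish on the loops. So on the six original edges we see
the noisy circulator of the tetrahedron, with excitation probability
$6p/m$. The relative entropy between Bernoulli variables with parameters
$6p/m$ and $6p/(m+2)$ is $O(p/m^3)$. By Pinsker's inequality, the laws of
the first $T$ observations for genus $g$ and for genus $g+1$ have total
variation distance $O(\sqrt{Tp/m^3})$. This is less than $1/3$ if $T\le
cm^3/p$ and $c$ is small enough. \qed

\section{Proof of Theorem \ref{CELL}}\label{PROOF2}

\subsection{Setup for the proof}

Now only one amount is visible, and we have to deduce from the recent past
what we need about the others. Say that cells of the kind of $K$ are of the
{\it first kind}. Let there be $N$ of these, and $N^*$ of the second kind.
On the window we use the coordinates $y_i=b_K(e_i)x_{e_i}$, with unit
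vectors $\chi_1,\dots,\chi_d$. Put $\sigma=b_K\cdot x=\sum y_i$ and
$\alpha=\alpha_K=-\sigma/d$.

By regularity, the change $\Delta$ of $y$ in one step is a sum of three
terms:
\begin{itemize}
\item $\alpha\one$ if $K$ is chosen, a multiple of $\chi_i$ if $K_i$ is
chosen, and otherwise $0$;
\item $\pm\alpha_{L_i}(\chi_i-\chi_{i+1})$ if $L_i$ is chosen, and
otherwise $0$;
\item $\pm\chi_i$ if $e_i$ is excited, and otherwise $0$.
\end{itemize}
The vectors $b_{L_i}$ and $b_{K_i}$ are orthogonal, and $e_i$ is the only
edge of the window on which both are nonzero. So they are both nonzero on
some edge outside the window. It follows that $d_{L_i}\ge3$, and that at
least $d/2$ edges lie outside the window. In particular $1-dq\ge1/3$. Note
also that $b_{L_1}\cdot b_{L_2}=\pm1$.

All congruences below are modulo $\Z$ in each coordinate. Call a number
$\beta$ {\it fine} if $12\beta\notin\Z$. We will use the following fact.

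\medskip\noindent{\bf Claim 1.} {\it If one of $L_1,L_2$ is balanced in
some step, and the other is balanced with a fine amount $\beta$ in the next
step, then afterwards the amount of the former is fine.}\medskip

Indeed, if $L$ is the former cell, then $b_L\cdot x\in\Z$ after the first
step. So $d_L\alpha_L\equiv\pm\beta$ after the second.

Call a step {\it calm} if $\sigma=0$ before it and $\sigma\in\Z$ after it.
Whether a step is calm does not depend on its cell of the second kind. In a
calm step the first and third terms of $\Delta$ are integral. Say that
$L_i$ is {\it seen} in a step if the step is calm and $\Delta_i$ and
$\Delta_{i+1}$ are both fine. Thus $L_i$ is seen in a calm step exactly
when it is chosen and its amount is fine.

Call a time {\it ready} if $L_1$ and $L_2$ were seen in the last two steps,
in this order. The observer can recognize ready times. By Claim 1, the
amount of $L_1$ is fine at every ready time.

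\subsection{Bounding the frequency of ready times}

\begin{lemma}\label{READY}
From any state, the probability that five steps later the time is ready
with $\sigma=0$ is $\Omega(p/m^8)$. The probability that it is ready with
$\sigma=\pm1$ is $\Omega(p^2/m^9)$.
\end{lemma}

\begin{proof}
Require that $L_1,L_2,L_1,L_2$ be chosen in steps $2,3,4,5$, that $K$ be
chosen in steps $3,4,5$, and that no edge of the window be excited in steps
$3$ and $4$. This has probability $\Omega(m^{-7})$, and it makes steps $4$
and $5$ calm.

Fix all choices except the excitation in step $1$. Compare the run in which
$e_1$ is excited there with the run in which $e_3$ is, and let $\xi$ be the
difference of their states. Write $d'=d_{L_1}$ and $d''=d_{L_2}$. After
step $1$, both $b_{L_1}\cdot\xi$ and $b_{L_2}\cdot\xi$ are $\pm1$. After
step $2$ they are $0$ and $\pm1\pm1/d'$. After step $3$ we have
$b_{L_1}\cdot\xi=\pm(d'\pm1)/(d'd'')$. So the amounts of $L_1$ in step $4$
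differ by
\[
\pm\frac{d'\pm1}{(d')^2d''}.
\]
The reduced denominator of this fraction is divisible by $(d')^2$, which
does not divide $12$. Hence in at least one of the two runs the amount is
fine. In that run $L_1$ is seen in step $4$, and by Claim 1, $L_2$ is seen
in step $5$.

The suitable excitation has probability $q$. Finally, $\sigma=\pm1$ at the
end if an edge of the window is excited in step $5$, and $\sigma=0$
otherwise. These cases have probabilities $dq$ and $1-dq$.
\end{proof}

\subsection{Completing the proof}

A {\it trial of type 1} is a calm step following a ready time. It succeeds
if $L_1$ is seen, that is, if $L_1$ is chosen. Given the past and the fact
that the step is calm, this has probability $1/N^*$.

A {\it trial of type 2} is a step following a ready time with
$\sigma=\pm1$, so that $\alpha=\mp1/d$. It succeeds if
\begin{equation}\label{PATTERN}
\Delta\equiv(\alpha+\beta,\ \alpha-\beta,\ \alpha,\dots,\alpha)
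\quad\text{for some fine }\beta .
\end{equation}

\medskip\noindent{\bf Claim 2.} {\it A trial of type 2 succeeds exactly
when $K$ and $L_1$ are chosen.}\medskip

If $K$ is chosen, then (\ref{PATTERN}) holds exactly when $L_1$ is chosen,
because the amount of $L_1$ is fine. Suppose that (\ref{PATTERN}) holds and
$K$ is not chosen. Then
$\Delta\equiv\gamma\chi_i+\beta'(\chi_j-\chi_{j+1})$ for some
$\gamma,\beta',i,j$, so at most three coordinates are non-integral. If
$d\ge5$, at least two coordinates are integers. They must be the first two,
so $2\alpha\in\Z$, which is false. If $d\le4$, then $12\alpha\in\Z$, so no
coordinate in (\ref{PATTERN}) is an integer. This forces $d=3$ and
$\Delta_j+\Delta_{j+1}\in\Z$. But the sums of two coordinates are congruent
to $2\alpha=\mp2/3$ or to $2\alpha\pm\beta$, and none of these is an
integer. This proves the claim.

A successful trial of type 2 is also a {\it trial of type 3}, which
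succeeds if $\sigma\ne0$ after it. Since $K$ has just been balanced, this
means that an edge of the window was excited.

So we have three sequences of independent trials, with success
probabilities
\[
\frac1{N^*},\qquad\frac1{NN^*},\qquad\frac{dp}m .
\]
Lemma~\ref{COIN} gives $N^*$, $NN^*$ and $m$ with total error probability
at most $0.06$. On average it uses $O(m^3)$ trials of type 1 and
$O(m^6+m^5/p)$ trials of type 2. If $\sigma=0$, the next step is calm
whenever $K$ is chosen. So by Lemma~\ref{READY}, from any state a trial of
type 1 occurs within six steps with probability $\Omega(p^2/m^9)$, and so
does a trial of type 2. The expected number of steps is therefore
$O(m^{15}/p^3)$, and Markov's inequality gives the first assertion.

If $K$ is a face, the trials of type 2 have property $(*)$, by Claim 2 and
Lemma~\ref{READY}. So Subsection~\ref{ORIENT} applies and decides
orientability. \qed

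\section{Proof of Theorem \ref{POISSON}}\label{PROOF3}

\subsection{The number of edges and orientability}

Let $K$ be the regular cell being watched, and put $\sigma=b_K\cdot x$. For
part (a) it is enough to estimate $\omega_K$ to within $1/(4\mb^2)$. The
operations now occur one at a time, and only balancing $K$ can change more
than two edges of the window. So the observer recognizes every ring of $K$
at which $\sigma\ne0$.

Divide time into blocks of length $T\ge2$. In each block, with time
measured from its start, put
\begin{gather*}
M=\sum_{\text{rings }t\le1\text{ of }K}\sgn\sigma(t-)-\int_0^1\sgn\sigma(t)\,dt,\\
Z=\int_0^T\sigma(t)\,dt,\qquad w=\int_0^1|\sigma(t)|\,dt,\qquad U=-MZ .
\end{gather*}
These quantities are observable. Let $\Lambda$ and $h$ be as in
Lemma~\ref{KAC}, and put $h_s=\int_0^s\exp(-r\Lambda)b_K\,dr$. Then
$|h_s-h|\le\exp(-\mu s)|b_K|/\mu$.

Up to a deterministic continuous function of $t$, the martingale
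$\E(Z\mid\cH_t)$ equals $\int_0^t\sigma+h_{T-t}\cdot x(t)$. At a ring of
$K$ it therefore jumps by $-\sigma(t-)\,h_{T-t}\cdot b_K/d_K$. The variable
$M$ is a compensated sum of jumps at these rings, so its covariance with
$Z$ is the expected sum of the products of the jumps. This gives
\[
\E(U\mid\cH_0)=
\E\Bigl(\int_0^1|\sigma(t)|\,\frac{h_{T-t}\cdot b_K}{d_K}\,dt\Bigm|\cH_0\Bigr).
\]
With $h$ in place of $h_{T-t}$, the right side would be
$(1-\omega_K)\,\E(w\mid\cH_0)$, by Lemma~\ref{KAC}.

Let $\nu=n+f+pm$ be the total rate of the clocks. In an interval of length
$1/\nu$, there is no ring with probability at least $1/3$, and the only
ring is an excitation of $e_1$ with probability at least $p/(3\nu)$. The
two resulting values of $\sigma$ differ by $1$. Hence
$\E(|\sigma(t)|\mid\cH_0)\ge p/(6\nu)$ for $t\ge1/\nu$, and
$\E(w\mid\cH_0)\ge p/(12\nu)$.

If $P$ is the total number of rings in $[0,1]$, then $|M|\le1+P$, and
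$|x''|\le|x''(0)|+P$ throughout $[0,1]$. The variable $P$ is Poisson and
independent of $\cH_0$. Applying Lemma~\ref{MOMENT} both before the block
and from time $1$ on, we see that $\E U^2$ and $\E w^2$ are bounded by
polynomials in $\mb$, $p$ and $T$.

So Lemma~\ref{RATIO} applies with $\Theta=1-\omega_K$, with $R$ polynomial
in $\mb,p,1/p,T$, and with $\eta$ equal to $\exp(-\mu T)$ times such a
polynomial. Polynomially many blocks of polynomial length give the required
accuracy with probability at least $0.99$.

\subsection{Completing the proof}

For part (b), it remains to find $r=\dim(\cA\oplus\cB)=m-\dim\cC$. We use
just one edge $e$ of the window. For each $1\le\ell\le\mb$ we construct a
test of whether $r\ge\ell$.

Put $k=8\mb^2$. Consider all maps with at most $\mb$ edges for which
$r<\ell$, with all reference orientations and all choices of an observed
edge. For each, consider all sequences of at most $k$ operations
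(balancings and excitations), and all choices of $\ell$ positions in the
sequence. The changes on the observed edge at these positions are an affine
function of the initial $x''$. So they range over an affine subspace of
$\R^\ell$ of dimension less than $\ell$. Let $\Sigma$ be the union of these
subspaces and of the coordinate hyperplanes. It is covered by a finite
number $H$ of hyperplanes, where $H$ depends only on $\mb$.

Call a time interval of length $\tau\le1$ a {\it witness} if the sequence
of jumps of $x_e$ in it has a subsequence of length $\ell$ that does not
belong to $\Sigma$. Put $\overline\nu=(4+p)\mb\ge\nu$. If $r<\ell$, a
witness must contain more than $k$ rings. Whatever the past, this has
probability at most $(\overline\nu\tau)^{k+1}$.

Suppose that $r\ge\ell$. The sequence in Lemma~\ref{READ} has length at
most $k$, and we can select $\ell$ positions in it so that the linear map
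$\Phi:\R^E\to\R^\ell$ giving the changes at these positions is onto. Then
$\Phi^{-1}(\Sigma)$ is covered by $H$ hyperplanes. A nonzero polynomial of
degree $H$ cannot vanish on a grid with $H+1$ points on each side. So for
every state $x$ there is a $z\in\{0,\dots,H\}^E$ with
$\Phi(x+z)\notin\Sigma$.

The probability that the rings in the next unit of time are exactly
excitations adding up to $z$ is bounded below in terms of $\mb$ and $p$.
The probability that the rings in the following interval of length $\tau$
are exactly the sequence of Lemma~\ref{READ} is at least
$\exp(-\overline\nu)\tau^k/k!$. So, whatever the past, this interval is a
witness with probability at least $c_0\tau^k$, where $c_0=c_0(\mb,p)>0$.

Choose $\tau$ so that $c_0\tau^k\ge3(\overline\nu\tau)^{k+1}$. Observe many
blocks of length $1+\tau$, and declare that $r\ge\ell$ if the proportion of
blocks ending in a witness exceeds $2(\overline\nu\tau)^{k+1}$. By Azuma's
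inequality, a number of blocks depending only on $\mb$ and $p$ makes the
error probability less than $1/(100\mb)$. These tests give $r$, and
together with part (a) they give $\dim\cC$. \qed

\section{Concluding remarks}

\noindent{\bf 1.} Loops cannot be allowed in Theorem~\ref{POISSON}(b). For
the maps of Subsection~\ref{LOWER}, the Poisson version has the same law on
the six original edges for every genus. In discrete time the loops can be
counted because they take excitations away from the other edges.

\medskip\noindent{\bf 2.} Theorem~\ref{EDGE}(c) shows that the order
$m^3/p$ is optimal in the class of all maps. We do not know whether
polyhedral maps allow a faster procedure. We have not tried to optimize the
power of $D$, the time of the orientability test, or the exponents in
Theorem~\ref{CELL}.

\medskip\noindent{\bf 3.} The following questions remain open.
\begin{itemize}
\item Can the genus be found in polynomial time in the Poisson version with
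$p$ fixed? The proof of Theorem~\ref{POISSON}(b) gives only a doubly
exponential bound. The obstacle is $n+f$, since $m$ and orientability take
polynomial time.
\item Does the value on a single proper edge determine the surface? The
rank test above uses only one edge, but our other arguments need all the
edges of a cell.
\item The question of \cite{BL} about processes with only two values per
edge is not addressed here. Our procedures use the exact rational values of
the flow.
\end{itemize}

\end{document}
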